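\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\dminus}{\mathbin{\dot{-}}}
\newcommand{\R}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\sval}{\operatorname{sval}^*}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\newcommand{\val}[1]{[\![#1]\!]}

\begin{document}

\title{Undecidability with and without the QWEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
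We show that a \cstar-algebra with a computable theory must be subhomogeneous, and that no II$_1$ factor has a computable theory. We also give explicit axioms for Kirchberg's QWEP property, and deduce that an oracle can enumerate axioms for the QWEP exactly when it computes the halting problem. It follows that every effectively enumerable theory with a non-subhomogeneous model has continuum many elementarily inequivalent models without the QWEP. Finally, we answer a question of Arulseelan, Goldbring, and Hart by showing that every hyperfinite III$_0$ factor, with any faithful normal state, has uncomputable universal theory.
\end{abstract}

\maketitle

\section{Introduction}

A \cstar-algebra $A\subseteq B(H)$ has the \textbf{weak expectation property} when the inclusion $A\subseteq A^{**}$ extends to a ucp map $B(H)\to A^{**}$. Quotients of such algebras are said to have the \textbf{QWEP}. Kirchberg \cite{Kir} proved that the Connes Embedding Problem is equivalent to asking whether all \cstar-algebras have the QWEP, and $\operatorname{MIP}^*=\operatorname{RE}$ \cite{MIP} shows that they do not.

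Goldbring \cite{Go} proved that the QWEP is an elementary property, by an argument that produces no axioms. Arulseelan, Goldbring, and Hart \cite[Theorem 2.1]{AGH} then showed that the axioms cannot be effectively enumerated. More precisely, an effectively enumerable theory has a model without the QWEP as soon as it has an infinite-dimensional monotracial model whose trace is faithful. Goldbring and Hart \cite{GH2} obtained a non-axiomatizability theorem for the weaker Tsirelson property. The natural dividing line for such results is subhomogeneity, where $A$ is \textbf{subhomogeneous} if the dimensions of its irreducible representations have a finite bound.

Our first result, Corollary \ref{degree} below, determines exactly how hard it is to axiomatize the QWEP.

\begin{thm*}
For $X\subseteq\mathbb N$, the following are equivalent:
\begin{enumerate}
\item $X$ computes the halting problem.
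\item The class of \cstar-algebras with the QWEP has an $X$-enumerable axiomatization.
\item Some $X$-enumerable theory has a non-subhomogeneous model and has only models with the QWEP.
\end{enumerate}
\end{thm*}

The implication (3)$\Rightarrow$(1) contains \cite[Theorem 2.1]{AGH}. We give a short direct proof of it, but it belongs to the circle of ideas of \cite{AGH,GH,GH2}, and we claim no priority for the case of computable $X$. The new direction is (1)$\Rightarrow$(2). It comes from an explicit list of axioms for the QWEP, which mention only the norm and the linear structure.

By this theorem, a non-subhomogeneous \cstar-algebra with the QWEP has an uncomputable theory. One would like to know whether the QWEP is needed for this. The corresponding results for II$_1$ factors also carry an embedding hypothesis: they cover the factors that embed into an ultrapower of the hyperfinite II$_1$ factor $\R$ \cite{GH} and, through Lin's $\operatorname{MIP}^{co}=\operatorname{coRE}$, the locally universal factors \cite{AM}. Our main result, Theorems \ref{main} and \ref{factors}, removes all such hypotheses.

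\begin{thm*}
No non-subhomogeneous \cstar-algebra has a computable theory. No II$_1$ factor has a computable theory in the language of tracial von Neumann algebras.
\end{thm*}

Each matrix algebra $M_n$ has a computable theory, by compactness of its unit ball, so no finite lower bound on the dimensions of representations would suffice. The proof uses no quantum complexity theory. We interpret all finite structures, uniformly and with a fixed margin of error, in all large primitive \cstar-algebras, and we show that the theory of an algebra can describe its generic primitive quotients. Our sentences have several alternations of quantifiers. We do not decide whether some II$_1$ factor has a computable \emph{universal} theory.

Together, these theorems strengthen the conclusion of \cite[Theorem 2.1]{AGH} as follows (Corollary \ref{continuum}).

\begin{thm*}
An effectively enumerable theory of \cstar-algebras either has only subhomogeneous models, or has continuum many pairwise elementarily inequivalent models without the QWEP.
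\end{thm*}

Our last result concerns \textbf{W*-probability spaces}, that is, von Neumann algebras equipped with a faithful normal state. In \cite{AGH}, the universal theory is shown to be uncomputable for the hyperfinite III$_1$ factor and for certain lacunary states, including the Powers states. Arulseelan \cite{Ar} has recently proved further results of this kind for III$_1$ factors. The introduction of \cite{AGH} asks which separable hyperfinite III$_0$ factors have uncomputable universal theory. By Corollary \ref{IIIzero}, they all do, whatever the state.

\begin{thm*}
Let $M$ be a von Neumann algebra with separable predual that has the QWEP and is not of type I. For every faithful normal state $\varphi$, the universal theory of $(M,\varphi)$ computes the halting problem.
\end{thm*}

We refer to \cite{Mun,GH} for background and use the following conventions. \cstar-algebras need not be unital, and the proofs are unchanged if the unit is named. Variables range over the unit ball $A_1$, and $\tau$ is the normalized trace on a matrix algebra. A \textbf{restricted formula} is built from the constant $1$ and norms of $*$-polynomials over $\mathbb Q(i)$, using truncated subtraction $\dminus$, multiplication by positive rationals, and $\sup$. These operations generate $+,\max,\min$, and $\inf$. Nonnegative formulae with computable connectives can be effectively and uniformly approximated by restricted ones.

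A \textbf{theory} is a set of conditions $\sigma\leq q$ or $\sigma\geq q$, with $\sigma$ a restricted sentence and $q$ rational. It always includes the effective axioms for \cstar-algebras (in Section 5, for W*-probability spaces). It is \textbf{$X$-enumerable} if an algorithm with oracle $X$ lists it. By the completeness theorem \cite{BYP}, inconsistency of an $X$-enumerable theory is semidecidable with oracle $X$, uniformly in the enumeration. We say that $X$ \textbf{computes} $\Th(A)$ if it computes $\sigma^A$ to any requested precision, uniformly in the restricted sentence $\sigma$.

\section{The degree of undecidability of QWEP}

We use the following results of Kirchberg \cite{Kir}. See also \cite{Oz} and, for the last item, \cite[Chapter 15]{Pis}.

\begin{fact}\label{qwep}
\
\begin{enumerate}
\item Nuclear \cstar-algebras, and in particular subhomogeneous ones, have the QWEP. A \cstar-algebra has the QWEP if and only if its bidual does. The QWEP passes from a von Neumann algebra to its corners and to ranges of conditional expectations.
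\item A tracial von Neumann algebra with separable predual and the QWEP has a trace-preserving embedding into $\R^\cU$.
\item A von Neumann algebra $M$ has the QWEP if and only if $M_*$ is finitely representable in the trace class $\mathcal S_1$. That is, for every $\epsilon>0$, each finite-dimensional subspace of $M_*$ is $(1+\epsilon)$-isomorphic to a subspace of $\mathcal S_1$.
\end{enumerate}
\end{fact}

We identify a nonlocal game with its payoff polynomial
\[
G(\bar x)=\sum_{v,w,i,j}g_{v,w,i,j}\,x_{v,i}x_{w,j}.
\]
Here $v,w$ are questions, $i,j$ are answers, and the coefficients are nonnegative rationals. A \textbf{strategy} is a family of projections $p_{v,i}$ with $\sum_ip_{v,i}=1$ for each $v$. The synchronous value $\sval(G)$ is the supremum of $\tau(G(\bar p))$ over strategies in matrix algebras, or equivalently over strategies in $\R^\cU$. We use $\operatorname{MIP}^*=\operatorname{RE}$ in the same form as \cite{GH}.

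\begin{fact}[\cite{MIP}]\label{mip}
There is a computable sequence of games $G_e$ such that $\sval(G_e)=1$ if the $e$th Turing machine halts, and $\sval(G_e)\leq\frac12$ otherwise.
\end{fact}

The \textbf{centralizer} of a positive normal functional $\varphi$ on $M$ is
\[
M_\varphi=\{x\in M:\varphi(xy)=\varphi(yx)\text{ for all }y\in M\}.
\]

\begin{lem}\label{sound}
Let $\varphi$ be a faithful normal state on a von Neumann algebra $M$ with the QWEP. If $p_{v,i}\in M_\varphi$ are projections with $\sum_ip_{v,i}\leq1$ for each $v$, then $\varphi(G(\bar p))\leq\sval(G)$.
\end{lem}

\begin{proof}
Let $N$ be the von Neumann algebra generated by $1$ and the $p_{v,i}$. The modular group fixes $N$ pointwise. So $\varphi|N$ is a trace and, by Takesaki's theorem, $N$ is the range of a conditional expectation. By Fact \ref{qwep}, $(N,\varphi|N)$ embeds into $\R^\cU$. For each $v$, add $1-\sum_ip_{v,i}$ to one of the $p_{v,i}$. This produces a strategy. It does not decrease the payoff, since a product of two projections has nonnegative trace.
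\end{proof}

The next proof follows the pattern of \cite[Theorem 2.1]{AGH}, with the trace replaced by a functional that is centralized by finitely many named elements.

\begin{thm}\label{lower}
Let $T$ be an $X$-enumerable theory with a non-subhomogeneous model. If all models of $T$ have the QWEP, then $X$ computes the halting problem.
\end{thm}

\begin{proof}
Add to the language constants $x_{v,i}$, and predicates for the real and imaginary parts of a functional $\varphi$. Let $\Sigma_e$ express that:
\begin{enumerate}
\item $\varphi$ is a positive linear functional of norm at most $1$;
\item each $x_{v,i}$ is a self-adjoint contraction with $\sup_y|\varphi([x_{v,i},y])|=0$;
\item $\varphi(z^*z)=0$ for each $z$ of the form $x_{v,i}x_{v,j}-\delta_{ij}x_{v,i}$;
\item $\re\varphi(G_e(\bar x))\geq\frac34$.
\end{enumerate}
These conditions can be enumerated uniformly in $e$.

\medskip\noindent\textbf{Claim:} $T\cup\Sigma_e$ is consistent if and only if the $e$th machine halts.

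\medskip\noindent\textbf{Proof of Claim:} Suppose that the machine halts, and take a strategy $\bar p$ in some $M_d$ with payoff at least $\frac34$. Some model $A$ of $T$ has an irreducible representation $\pi$ whose Hilbert space contains a $d$-dimensional subspace $K$. Identify $B(K)$ with $M_d$. Kadison's transitivity theorem gives self-adjoint contractions $x_{v,i}\in A$ with $\pi(x_{v,i})|K=p_{v,i}$. Since $K$ reduces these operators, the state $\varphi(y)=\tau(P_K\pi(y)|K)$ satisfies $\Sigma_e$.

Conversely, let $(B,\varphi,\bar x)$ be a model of $T\cup\Sigma_e$. Extend $\varphi$ normally to $B^{**}$ and let $s$ be its support, which is nonzero by (4). By (2) and weak* density, $x_{v,i}\in(B^{**})_\varphi$. The unitaries $\exp(itx_{v,i})$ therefore preserve $\varphi$, so $x_{v,i}$ commutes with $s$. The algebra $sB^{**}s$ has the QWEP, and $\varphi/\|\varphi\|$ is a faithful normal state on it. By (3), the elements $x_{v,i}s$ are projections in its centralizer, pairwise orthogonal for fixed $v$. Lemma \ref{sound} gives $\sval(G_e)\geq\frac34$, so the machine halts. This proves the claim.

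\medskip
By the claim and the completeness theorem, the complement of the halting set is $X$-enumerable. The halting set is itself enumerable, so $X$ computes it.
\end{proof}

We now describe the axioms for the QWEP.

\begin{defn}
A \textbf{norm inequality} is a family $c=(c_t)_{t\in F}$ of rationals, indexed by a finite set $F\subseteq\mathbb Q(i)^n$. It \textbf{holds} in a Banach space $E$ if
\[
\sum_{t\in F}c_t\Big\|\sum_{j=1}^nt_jf_j\Big\|\leq0\qquad\text{for all }f_1,\dots,f_n\in E.
\]
Let $\mathcal I$ be the set of norm inequalities that hold in $M_d$, with the trace norm, for every $d$. To each $c$ we attach the sentence
\[
\alpha_c:=\sup_{(x_t\,:\,c_t>0)}\ \inf_{(x_t\,:\,c_t\leq0)}\ \max_{j\leq n}\Big\|\sum_{t\in F}c_tt_jx_t\Big\|.
\]
\end{defn}

\begin{thm}\label{axioms}
A \cstar-algebra $A$ has the QWEP if and only if $\alpha_c^A=0$ for all $c\in\mathcal I$. The complement of $\mathcal I$ is effectively enumerable.
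\end{thm}

\begin{proof}
For the second statement, search for matrices over $\mathbb Q(i)$ that violate $c$.

For the first, consider the two convex subsets of $A^n$ given by
\[
K_\pm=\Big\{\Big(\sum_{\pm c_t>0}|c_t|t_jx_t\Big)_{j\leq n}:x_t\in A_1\Big\}.
\]
Then $\alpha_c^A=0$ if and only if $K_+\subseteq\overline{K_-}$. For $f=(f_j)\in(A^*)^n$, the supremum of $\re f$ on $K_\pm$ is $\sum_{\pm c_t>0}|c_t|\,\|\sum_jt_jf_j\|$. By the Hahn--Banach theorem, $\alpha_c^A=0$ if and only if $c$ holds in $A^*$. In view of Fact \ref{qwep}, it remains to show that $A^*$ is finitely representable in $\mathcal S_1$ if and only if every $c\in\mathcal I$ holds in $A^*$.

Members of $\mathcal I$ hold in $\mathcal S_1$ by density, and hence in every space finitely representable in $\mathcal S_1$. Conversely, suppose that they all hold in $A^*$. Fix a basis $f_1,\dots,f_n$ of a subspace $E\subseteq A^*$ and a finite set $F\subseteq\mathbb Q(i)^n$. Write $\mathbf n(f)=(\|\sum_jt_jf_j\|)_{t\in F}$. Let $\Gamma\subseteq[0,\infty)^F$ be the set of corresponding vectors $\mathbf n(g)$, where $g$ is an $n$-tuple of matrices of any common size, with the trace norm. Direct sums show that $\Gamma$ is a convex cone.

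Suppose that $\mathbf n(f)\notin\overline\Gamma$. Then there is $c\in\mathbb R^F$ which is nonpositive on $\Gamma$ and has $c\cdot\mathbf n(f)>0$. Slightly decreasing the coordinates of $c$ preserves both properties, so we may take $c$ rational. Then $c\in\mathcal I$ and $c$ fails in $A^*$, a contradiction. Hence $\mathbf n(f)\in\overline\Gamma$.

Finally, given $\epsilon>0$, choose $F$ so that the vectors $\sum_jt_jf_j$ form a sufficiently fine net for the unit sphere of $E$, and choose $\mathbf n(g)$ sufficiently close to $\mathbf n(f)$. Then $f_j\mapsto g_j$ is a $(1+\epsilon)$-isomorphism onto its range.
\end{proof}

\begin{cor}\label{degree}
The three conditions in the first theorem of the introduction are equivalent.
\end{cor}

\begin{proof}
An oracle for the halting problem computes $\mathcal I$, so (1) implies (2). The algebra of compact operators shows that (2) implies (3). Theorem \ref{lower} is the remaining implication.
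\end{proof}

The undecidability is already visible in the underlying Banach spaces.

\begin{cor}
The set $\mathcal I$ is Turing equivalent to the halting problem. If $A$ has the QWEP and is not subhomogeneous, then the function $c\mapsto\alpha_c^A$ computes the halting problem.
\end{cor}

\begin{proof}
Use Theorem \ref{axioms}, and apply Theorem \ref{lower} to the theories $\{\alpha_c\leq0:c\in\mathcal I\}$ and $\{\alpha_c\leq q:q>\alpha_c^A\}$.
\end{proof}

\section{Passing to primitive quotients}

Let $A$ be a nonzero separable \cstar-algebra. We recall some facts about its primitive ideal space from \cite[Chapter 3]{Dix}. The space $\Prim(A)$ is a Baire space, and its open sets correspond to the ideals of $A$. For $a\in A$, the function $w_a(P)=\|a+P\|$ is lower semicontinuous and has supremum $\|a\|$. For each $n$, the kernels of irreducible representations of dimension at least $n$ form an open set.

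For a bounded function $f\geq0$ on $\Prim(A)$, put
\[
\esup f=\inf\{r\geq0:\{f>r\}\text{ is meager}\}.
\]
This operation commutes with countable suprema. It agrees with $\sup$ on lower semicontinuous functions. The next lemma is a continuous analog of the definability of forcing.

\begin{lem}\label{local}
There is a computable map $\sigma\mapsto\sigma^\natural$ on restricted sentences such that, for every nonzero separable \cstar-algebra $A$,
\[
(\sigma^\natural)^A=\esup_{P\in\Prim(A)}\sigma^{A/P}.
\]
\end{lem}

\begin{proof}
To each restricted formula $\psi(\bar x)$ we assign a formula $\psi^\sharp(a,\bar x)$ with one more variable. Suppressing $\bar x$, the definition is
\begin{align*}
1^\sharp(a)&=\|a\|,& \|t\|^\sharp(a)&=\sup_y\|ayt\|,\\
(q\psi)^\sharp(a)&=q\psi^\sharp(a),& (\sup_z\psi)^\sharp(a)&=\sup_z\psi^\sharp(a),
\end{align*}
\[
(\psi\dminus\chi)^\sharp(a)=\sup_y\big(\psi^\sharp(ay)\dminus\chi^\sharp(ay)\big).
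\]
For $\bar x$ in $A_1$, write $f_\psi(P)=\psi^{A/P}(\bar x+P)$. We show by induction that $f_\psi$ is Borel and that, for $a\in A_1$,
\[
\psi^\sharp(a,\bar x)^A=\esup\,w_af_\psi.\tag{$\dagger$}
\]

Constants and scalar multiples are immediate. For an atomic formula, Kaplansky's density theorem in an irreducible representation gives
\[
\sup_y\|ayt+P\|=w_a(P)w_t(P),
\]
and $w_aw_t$ is lower semicontinuous. For $\sup_z\psi$, let $z$ range over a countable dense subset of $A_1$, whose image is dense in every $(A/P)_1$.

Now consider $\psi\dminus\chi$. Since $w_{ay}\leq w_a$, we have
\[
w_{ay}f_\psi\leq w_{ay}f_\chi+w_a(f_\psi\dminus f_\chi).
\]
This gives $\leq$ in $(\dagger)$. For the other inequality, suppose that $0\leq r<\esup w_a(f_\psi\dminus f_\chi)$. There are positive rationals $s,p,q$ with $s(p-q)>r$ such that
\[
\{w_a>s,\ f_\psi>p,\ f_\chi<q\}
\]
is nonmeager. This Borel set is comeager in some nonempty open set $O$. Let $J$ be the ideal corresponding to $O$, and take $P\in O$ with $w_a(P)>s$. An approximate unit of $J$ converges strongly to $1$ in an irreducible representation with kernel $P$. Hence there is a contraction $y\in J$ with $\|ay\|>s$. Since $w_{ay}$ vanishes outside $O$, the induction hypothesis gives
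\[
\psi^\sharp(ay)\geq p\|ay\|\quad\text{and}\quad\chi^\sharp(ay)\leq q\|ay\|.
\]
The difference exceeds $r$, which proves $(\dagger)$.

Finally, put $\sigma^\natural=\sup_a\sigma^\sharp(a)$. This has the required value, because the supremum of the $w_a$ over a countable dense subset of $A_1$ is identically $1$.
\end{proof}

\section{Undecidability without QWEP}

The source of undecidability in this section is the inseparability form of Trakhtenbrot's theorem; see \cite[Chapters 2 and 3]{BGG}.

\begin{fact}\label{trakh}
Let $Y_0,Y_1\subseteq\mathbb N$ be disjoint and effectively enumerable. There is a computable sequence $(\theta_e)$ of classical first-order sentences, using only binary relation symbols and no equality, such that $\theta_e$ has no model if $e\in Y_0$ and has a finite model if $e\in Y_1$.
\end{fact}

We also need quantum expanders. Farah, Jekel, and Pi \cite{FJP} have used them to obtain uniform definability results in matrix algebras.

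\begin{fact}\label{expander}
There are positive integers $r,\kappa$ such that, for every $n$, some unitaries $u_1,\dots,u_r\in M_n$ satisfy
\[
\|m-\tau(m)1\|_2^2\leq\kappa^2\sum_{i=1}^r\|[u_i,m]\|_2^2\qquad(m\in M_n).
\]
\end{fact}

This follows from Kassabov's theorem \cite{Kas} that the symmetric groups have generating sets of bounded size whose Cayley graphs form a family of expanders. Indeed, take the images of the generators in the $n$-dimensional irreducible representation of $\operatorname{Sym}(n+1)$. As an inequality between quadratic forms, Fact \ref{expander} remains true on $L^2(M_n)\otimes H'$ for any Hilbert space $H'$. We fix $r$ and $\kappa$, and call a constant \textbf{absolute} if it depends only on them.

\subsection*{Finite structures in matrix algebras}

Let $V$ be a nonempty finite set, $k=2^{|V|}$, and $n=k^2$. Identify $M_k$ with $B(\ell^2(\mathbb F_2^V))$ and $M_n$ with $M_k\otimes M_k$. For $a\in\mathbb F_2^V$, let $U_a\in M_k$ be translation by $a$, and let $|a|$ be the Hamming weight. Represent $v\in V$ by $g_v=U_{e_v}\otimes1$, where $e_v$ is the standard basis vector. We use the following unitaries of $M_n$ as parameters:
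\begin{itemize}
\item $u_i'$, the $i$th unitary of Fact \ref{expander} for $M_k$, placed in the second tensor factor;
\item the flip $F$, and the involution $W:\delta_s\otimes\delta_t\mapsto\delta_s\otimes\delta_{s+t}$;
\item the diagonal unitary $Z$ with entry $\exp(i\pi|s|/3)$ at $(s,t)$;
\item for $R\subseteq V^2$, the diagonal unitary $C_R$ with entry $(-1)^{\sum_{(v,w)\notin R}s_vt_w}$ at $(s,t)$.
\end{itemize}
For contractions $m,m'\in M_n$, let $D_0(m)$ be the maximum of
\[
\kappa\sum_i\|[u_i',m]\|_2,\qquad|1-\re\tau(Wm^*WmFmF)|,\qquad\big|\tfrac12-\re\tau(m^*ZmZ^*)\big|,
\]
and put
\[
\rho_R(m,m')=\re\tau\big((C_RmC_RFm'F)^2\big).
\]
The middle term of $D_0$ tests for group-like elements. Its analysis below resembles the Fourier analysis of the Blum--Luby--Rubinfeld linearity test. Set $\delta=10^{-3}$.

\begin{lem}\label{finite}
\
\begin{enumerate}
\item $D_0(g_v)=0$ for all $v\in V$.
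\item If $m$ is a contraction and $D_0(m)\leq\delta$, then $\|m-g_v\|_2<\frac1{10}$ for a unique $v\in V$.
\item $\rho_R(g_v,g_w)$ equals $1$ if $(v,w)\in R$, and $-1$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in M_k$, let $x_a$ be the part of $x$ supported on the matrix entries $(s+a,s)$. Then $x=\sum_ax_a$ is an orthogonal decomposition, and $W(x\otimes1)W=\sum_ax_a\otimes U_a$. So for $m=x\otimes1$ we have
\[
\tau(Wm^*WmFmF)=\sum_a\|x_a\|_2^2\,\tau(U_ax).
\]
Computing one coordinate of $V$ at a time, for $m=U_a\otimes1$ we also have
\[
\tau(m^*ZmZ^*)=\cos(\pi/3)^{|a|}=2^{-|a|}.
\]
These two identities prove (1).

For (2), let $x=(\id\otimes\tau)(m)$. Fact \ref{expander} gives $\|m-x\otimes1\|_2\leq\delta$. Consequently
\[
\sum_a\|x_a\|_2^2\,\re\tau(U_ax)\geq1-4\delta.
\]
As $\sum_a\|x_a\|_2^2\leq1$, some $a$ satisfies $\re\tau(U_ax)\geq1-4\delta$. Thus
\[
\|m-U_a\otimes1\|_2\leq\delta+\sqrt{8\delta}<\tfrac1{10}.
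\]
It follows that $|2^{-|a|}-\frac12|\leq\delta+\frac15<\frac14$, which forces $|a|=1$. Uniqueness holds because the $g_v$ are orthonormal.

For (3), we have $C_Rg_vC_R=U_{e_v}\otimes Q$, where $Q$ is diagonal with entry $(-1)^{\sum_{w:(v,w)\notin R}t_w}$ at $t$. Also $Fg_wF=1\otimes U_{e_w}$. These two involutions commute if $(v,w)\in R$, and anticommute otherwise.
\end{proof}

\subsection*{Matrix algebras in primitive \cstar-algebras}

A primitive \cstar-algebra may have no traces and no nonzero projections. Nevertheless, we can recover $(M_n,\tau)$ inside it by formulae that do not depend on $n$.

Let $A\subseteq B(H)$ be irreducible, and let $K\subseteq H$ have dimension $n$. By Kadison's transitivity theorem, the algebra of elements of $A$ reduced by $K$ maps onto $B(K)=M_n$. The cone over $M_n$ is projective \cite{Lor}, so there is a $*$-homomorphism
\[
\Psi:C_0(0,1]\otimes M_n\to A\quad\text{with}\quad\Psi(f\otimes m)|K=f(1)m.
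\]
Choose positive contractions $f_0,f_1\in C_0(0,1]$ with $f_0f_1=f_1$ and $f_1(1)=1$. With $u_i\in M_n$ as in Fact \ref{expander}, put
\[
b=\Psi(f_1\otimes1),\qquad\widehat m=\Psi(f_0\otimes m),\qquad a_i=\widehat{u_i}.
\]

The subspace $H_0=\overline{bH}$ reduces each $\widehat m$, and $m\mapsto\widehat m|H_0$ is a unital representation commuting with $b$. We may therefore write $H_0=\mathbb C^n\otimes H'$, with $\widehat m$ acting as $m\otimes1$ and $b$ as $1\otimes\beta$. Since $b|K=1$, there is a unit vector $\xi\in H'$ with $\beta\xi=\xi$. The hereditary subalgebra $A_0=\overline{bAb}$ acts faithfully and irreducibly on $H_0$, and it is a bimodule over $M_n\otimes1$. Hence $A_0=M_n\otimes B$ for an irreducible \cstar-algebra $B\subseteq B(H')$.

In any \cstar-algebra, let $\nu(z)=\|(\re z)_+\|$. This is the maximum of $\re\varphi(z)$ over positive functionals $\varphi$ of norm at most $1$. On bounded sets it is effectively approximable by norms of $*$-polynomials. For $z\in A_0$, define
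\[
Ez=(\tau\otimes\id)(z),\qquad\Lambda(z)=\nu(Ez),\qquad N(z)=\Lambda(z^*z)^{1/2}.
\]
If $z=\sum_jm_j\otimes z_j$, then $N(z)$ is the norm of the operator
\[
\Gamma_z:H'\to L^2(M_n)\otimes H',\qquad\Gamma_z\eta=\sum_jm_j\otimes z_j\eta.
\]
It follows that $N$ is a norm and $\|Ez\|\leq N(z)$, so $\Lambda$ is $1$-Lipschitz for $N$. For contractions $y\in M_n\otimes B(H')$, $m\in M_n$, and $y'\in B(H')$, we also get
\begin{equation}\label{module}
\|\Gamma_{yz(m\otimes y')}\|\leq\|\Gamma_z\|.
\end{equation}
Applying Fact \ref{expander} to each vector $\Gamma_z\eta$ gives
\begin{equation}\label{gap}
N(z-1\otimes Ez)\leq\kappa\sum_iN([a_i,z]).
\end{equation}

We first show that $\Lambda$ is approximated by formulae. For $C\geq1$, let
\[
L_C(z)=\inf_{y_1,\dots,y_r}\nu\Big(z+C\sum_i[a_i,y_i]\Big).
\]

\begin{lem}\label{trace}
For $z\in A_0$, we have $\Lambda(z)\leq L_C(z)^A\leq\Lambda(z)+\kappa^2\|z\|^2/C$.
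\end{lem}

\begin{proof}
For a functional $\varphi$ on $A$, write $\epsilon_i(\varphi)=\sup_{y\in A_1}|\varphi([a_i,y])|$. The minimax theorem gives
\[
L_C(z)^A=\max_\varphi\Big(\re\varphi(z)-C\sum_i\epsilon_i(\varphi)\Big),
\]
where $\varphi$ ranges over the weak* compact convex set of positive functionals of norm at most $1$.

Let $\eta\in H'$ have norm at most $1$, and let $\omega_\eta$ be its vector functional. Then $\varphi(y)=(\tau\otimes\omega_\eta)(P_{H_0}y|H_0)$ has $\epsilon_i(\varphi)=0$ for all $i$. Taking the supremum over $\eta$ proves the first inequality.

For the second, fix $\varphi$ and put $\epsilon=\sum_i\epsilon_i(\varphi)$. Writing $u_i$ for $u_i\otimes1$, each contraction $y\in A_0$ satisfies
\[
|\varphi(u_iyu_i^*)-\varphi(y)|=|\varphi([a_i,yu_i^*])|\leq\epsilon_i(\varphi).
\]
Represent $\varphi|A_0$ by a vector $\zeta$ in the positive cone of the standard form $L^2(M_n)\otimes L^2(B^{**})$ of $A_0^{**}$. The Powers--St\o rmer inequality gives $\|u_i\zeta u_i^*-\zeta\|^2\leq\epsilon_i(\varphi)$. By Fact \ref{expander}, the orthogonal projection $\zeta_0$ of $\zeta$ onto $1\otimes L^2(B^{**})$ satisfies $\|\zeta-\zeta_0\|\leq\kappa\sqrt\epsilon$. The vector functional of $\zeta_0$ has the form $\tau\otimes\omega$, with $\omega$ positive and $\|\omega\|\leq1$. Therefore
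\[
\re\varphi(z)-C\epsilon\leq\Lambda(z)+2\kappa\|z\|\sqrt\epsilon-C\epsilon\leq\Lambda(z)+\kappa^2\|z\|^2/C.\qedhere
\]
\end{proof}

Next we recognize the elements that come from $M_n$. For $x\in A_1$, put $\tilde x=bxb$ and $m_x=(\id\otimes\omega_\xi)(\tilde x)$. Then $m_x$ is a contraction, $m_{x^*}=m_x^*$, and $m_{\widehat m}=m$. Define
\[
\Delta_0(x)=\sup_{y\in A_1}\Big(N(b[x,\tilde y]b)-2\kappa\sum_iN([a_i,\tilde y])\Big),
\]
and let $\Delta(x)=\max(\Delta_0(x),\Delta_0(x^*))$. Taking $y=0$ shows that $\Delta_0\geq0$.

\begin{lem}\label{matrix}
\
\begin{enumerate}
\item $\Delta(\widehat m)=0$ for every contraction $m\in M_n$.
\item $N(\tilde x-m_x\otimes\beta^2)\leq\Delta_0(x)$ for every $x\in A_1$.
\item Let $w$ be a word in two variables, their adjoints, and unitaries of $M_n$, with $\ell\geq1$ occurrences of the variables or their adjoints. Let $\widehat w$ be obtained by replacing each unitary $u$ by $\widehat u$. For $x,y\in A_1$, the element $z=\widehat w(\tilde x,\tilde y)$ lies in $A_0$, and
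\[
|\Lambda(z)-\Lambda(-z)-\re\tau(w(m_x,m_y))|\leq2\ell\max(\Delta(x),\Delta(y)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $m\otimes1$ commutes with $1\otimes E\tilde y$, inequality \eqref{module} gives $N(b[\widehat m,\tilde y]b)\leq2N(\tilde y-1\otimes E\tilde y)$. Now use \eqref{gap}. The same applies to $m^*$.

(2) Take $y=1\otimes y'$ with $y'\in B_1$. Then $[a_i,\tilde y]=0$ and $b[x,\tilde y]b=\tilde xyb^2-b^2y\tilde x$. Thus
\[
\|\Gamma_{\tilde x}\,y'\beta^2-(1\otimes\beta^2y')\Gamma_{\tilde x}\|\leq\Delta_0(x).
\]
By Kaplansky's density theorem, this holds for all contractions $y'\in B(H')$. Given a unit vector $\eta$, take $y'=\langle\,\cdot\,,\xi\rangle\eta$ and apply the displayed operator to $\xi$. We obtain $\|\Gamma_{\tilde x}\eta-m_x\otimes\beta^2\eta\|\leq\Delta_0(x)$, as required.

(3) Replace the occurrences of $\tilde x,\tilde y$ and their adjoints by the elementary tensors in (2), one at a time, starting from the right. At each step everything to the right is an elementary tensor, so \eqref{module} applies. Hence
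\[
N\big(z-w(m_x,m_y)\otimes\beta^{2\ell}\big)\leq\ell\max(\Delta(x),\Delta(y)).
\]
Since $\beta\geq0$ and $\|\beta\|=1$, we have $\Lambda(m\otimes\beta^{2\ell})=\max(\re\tau(m),0)$ for all $m\in M_n$. The assertion follows because $\Lambda$ is $1$-Lipschitz for $N$.
\end{proof}

\subsection*{The main results}

\begin{prop}\label{primitive}
Given a classical sentence $\theta$ that uses only binary relation symbols and no equality, one can compute a restricted sentence $\sigma_\theta$ with the following properties.
\begin{enumerate}
\item If $\theta$ has no model, then $\sigma_\theta^A\leq\frac14$ for every \cstar-algebra $A$.
\item If $\theta$ has a finite model with universe $V$, then $\sigma_\theta^A\geq\frac34$ for every irreducible $A\subseteq B(H)$ with $\dim H\geq4^{|V|}$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin in the setting of (2), with $n=4^{|V|}$ and the notation above. For a unitary $u$ we have
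\[
\|[u,m]\|_2=\big(2\re\tau(m^*m)\dminus2\re\tau(m^*u^*mu)\big)^{1/2}.
\]
So $D_0$ and $\rho_R$ are fixed continuous functions of finitely many quantities $\re\tau(w)$, with $w$ as in Lemma \ref{matrix}(3) and $\ell\leq4$. Replace each of these by $\Lambda(z)-\Lambda(-z)$, where $z=\widehat w(\tilde x,\tilde y)$. Call the resulting functions $D_1(x)$ and $\rho_R'(x,y)$.

By Lemma \ref{matrix}(3), there is an absolute rational $\gamma\in(0,\delta/4)$ such that $\Delta(x),\Delta(y)\leq2\gamma$ implies
\[
|D_1(x)-D_0(m_x)|\leq\delta/2\quad\text{and}\quad|\rho'_R(x,y)-\rho_R(m_x,m_y)|\leq\delta/2.
\]
Put $D(x)=\gamma-\max(\Delta(x),D_1(x))$. Lemmas \ref{finite} and \ref{matrix} give the following.
\begin{enumerate}
\item[(a)] If $D(x)>-\gamma$, then $D_0(m_x)\leq\delta$. So there is a unique $v(x)\in V$ with $\|m_x-g_{v(x)}\|_2<\frac1{10}$.
\item[(b)] For $v\in V$, we have $D(\widehat{g_v})=\gamma$ and $v(\widehat{g_v})=v$.
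\item[(c)] If $D(x),D(y)>-\gamma$, then $\rho'_R(x,y)\geq\frac12$ when $(v(x),v(y))\in R$, and $\rho'_R(x,y)\leq-\frac12$ otherwise.
\end{enumerate}
For (c), note that $\rho'_R(x,y)$ is within $\frac4{10}+\frac\delta2$ of $\rho_R(g_{v(x)},g_{v(y)})$.

Translate classical formulae into real-valued expressions by the rules
\begin{align*}
\val{R(x,y)}&=\rho_R'(x,y),&\val{\neg\psi}&=-\val\psi,\\
\val{\psi\wedge\chi}&=\min(\val\psi,\val\chi),&\val{\exists x\,\psi}&=\sup_x\min(D(x),\val\psi).
\end{align*}
Suppose that $D(x_j)>-\gamma$ for all $j$. By induction, $\val\psi(\bar x)\geq\gamma$ if $\psi(v(\bar x))$ is true in $V$, and $\val\psi(\bar x)\leq-\gamma$ if it is false. Indeed, the atomic case is (c), and the connectives are clear. For a true existential formula, (b) supplies a witness. For a false one, each $x$ either has $D(x)\leq-\gamma$, or is covered by (a) and the induction hypothesis. In particular,
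\[
\min\Big(\sup_xD(x),\val\theta\Big)\geq\gamma.
\]

Now replace $\Lambda$ by $L_C$ throughout the left side, including in $N$, and call the result $\Phi_\theta$. Every argument of $\Lambda$ here belongs to $A_0$ and has norm at most $4$. By Lemma \ref{trace}, there is an absolute integer $C$ for which the replacement changes $D$ and each $\rho_R'$ by at most $\gamma/2$. Negation, $\min$, and $\sup$ do not increase this error, so $\Phi_\theta\geq\gamma/2$.

Regard the parameters $b,a_i,\widehat{u_i'},\widehat F,\widehat W,\widehat Z,\widehat{C_R}$ as a tuple of variables $\bar p$, with one variable $\widehat{C_R}$ for each relation symbol of $\theta$. Then $\Phi_\theta(\bar p)$ is a formula computed from $\theta$ alone, without reference to $V$ or $A$. Let $\sigma_\theta$ be a restricted sentence uniformly within $\frac14$ of
\[
\frac2\gamma\,\sup_{\bar p}\max(\Phi_\theta(\bar p),0).
\]
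We have proved (2).

For (1), suppose that $\Phi_\theta(\bar p)>0$ for some tuple $\bar p$ in an arbitrary \cstar-algebra $A$. Read $D$, $\rho_R'$, and $\val\cdot$ with $L_C$ in place of $\Lambda$. The set $\{x\in A_1:D(x)>0\}$ is nonempty. Make it a classical structure by declaring that $R(x,y)$ holds when $\rho'_R(x,y)>0$. An induction on $\psi$ shows, for tuples from this structure, that $\psi$ is true when $\val\psi>0$ and false when $\val\psi<0$. Since $\val\theta>0$, the sentence $\theta$ has a model.
\end{proof}

\begin{thm}\label{main}
Let $Y_0,Y_1\subseteq\mathbb N$ be disjoint and effectively enumerable. There is a computable sequence of restricted sentences $\sigma_e$ such that:
\begin{enumerate}
\item if $e\in Y_0$, then $\sigma_e^A\leq\frac14$ for every nonzero \cstar-algebra $A$;
\item if $e\in Y_1$, then $\sigma_e^A\geq\frac34$ for every non-subhomogeneous \cstar-algebra $A$.
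\end{enumerate}
Consequently, no non-subhomogeneous \cstar-algebra has a computable theory.
\end{thm}

\begin{proof}
Take $\theta_e$ from Fact \ref{trakh} and set $\sigma_e=(\sigma_{\theta_e})^\natural$. Subhomogeneity is preserved by elementary equivalence \cite[Section 2.5]{Mun}, so we may assume that $A$ is separable. Item (1) follows from Proposition \ref{primitive}(1) and Lemma \ref{local}.

For (2), let $V$ be a finite model of $\theta_e$. The kernels of the irreducible representations of $A$ of dimension at least $4^{|V|}$ form a nonempty open set, which is therefore nonmeager. On this set $\sigma_{\theta_e}^{A/P}\geq\frac34$, so Lemma \ref{local} gives $\sigma_e^A\geq\frac34$.

Finally, let $A$ be non-subhomogeneous. Approximating $\sigma_e^A$ to within $\frac18$ yields a set that contains $Y_1$ and is disjoint from $Y_0$. If $Y_0$ and $Y_1$ are chosen computably inseparable, no such set is computable.
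\end{proof}

\begin{thm}\label{factors}
No II$_1$ factor has a computable theory in the language of tracial von Neumann algebras.
\end{thm}

\begin{proof}
For any $n$, write the factor as $M=M_n\otimes B$, with $B$ a II$_1$ factor. Take $b=1$, $\widehat m=m\otimes1$, and $m_x=(\id\otimes\tau_B)(x)$. Take $\Lambda(z)=\max(\re\tau_M(z),0)$, so that $N=\|\cdot\|_2$.

Parts (1) and (3) of Lemma \ref{matrix} have the same proofs as before. For part (2), every unitary $y\in1\otimes B$ satisfies $\|x-yxy^*\|_2\leq\Delta_0(x)$, and $m_x\otimes1$ lies in the $\|\cdot\|_2$-closed convex hull of these conjugates of $x$.

The proof of Proposition \ref{primitive} now applies, with no need for $L_C$, since $\Lambda$ is already a formula. It gives sentences with $\sigma_{\theta_e}^M\leq\frac14$ for $e\in Y_0$ and $\sigma_{\theta_e}^M\geq\frac34$ for $e\in Y_1$. We conclude as in Theorem \ref{main}.
\end{proof}

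\begin{cor}\label{continuum}
An effectively enumerable theory $T$ with a non-subhomogeneous model has continuum many pairwise elementarily inequivalent models without the QWEP.
\end{cor}

\begin{proof}
By Theorems \ref{lower} and \ref{axioms}, there are $c\in\mathcal I$ and a rational $q>0$ such that $T'=T\cup\{\alpha_c\geq q\}$ is consistent. No model of $T'$ has the QWEP, so none is subhomogeneous. The completions of $T'$ form a nonempty compact metrizable space. An isolated completion would be axiomatized by $T'$ and finitely many further conditions. It would then be computable by the completeness theorem, contrary to Theorem \ref{main}. So the space is perfect and has the cardinality of the continuum.
\end{proof}

The computational strength obtained in Theorem \ref{main} is optimal. A set $X$ has \textbf{PA degree} if it computes a separating set for every disjoint pair of effectively enumerable sets. Equivalently, it computes a point in every nonempty effectively closed subset of $[0,1]^{\mathbb N}$.

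\begin{cor}
A set $X$ computes the theory of some non-subhomogeneous \cstar-algebra if and only if $X$ has PA degree.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{main}. For sufficiency, take $T'$ as in the preceding proof, with $T$ the theory of \cstar-algebras. By the completeness theorem, the sequences $(\min(\sigma^A,1))_\sigma$, for $A\models T'$ and $\sigma$ restricted, form a nonempty effectively closed set. An oracle that computes such a sequence computes $\Th(A)$.
\end{proof}

By the low basis theorem, some PA degrees do not compute the halting problem. Thus the theory of a non-subhomogeneous algebra need not compute the halting problem, although it must do so when the algebra has the QWEP.

\section{Failure of the $(M,\varphi)$EP}

We use the language $L_{W^*}$ of \cite[Section 3]{AGH}, which is based on work of Dabrowski. It has symbols for the state, for the modular automorphisms $\sigma_t^\varphi$ with $t\in\mathbb Q$, and for a smeared multiplication $m_{1,1}$ that agrees with the product on the centralizer. In this language, W*-probability spaces are effectively axiomatizable and ultrapowers are Ocneanu ultrapowers. The QWEP is universally axiomatizable, as is deduced in \cite{AGH} from \cite{AHW}. The \textbf{$(M,\varphi)$EP} asserts that some effectively enumerable theory true in $(M,\varphi)$ has only models that embed into ultrapowers of $(M,\varphi)$.

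The centralizer of a given state may be trivial, so we work in an ultrapower. We use the main theorem of Haagerup and St\o rmer \cite{HS}, in the following case.

\begin{fact}\label{hs}
Let $M$ be a type III von Neumann algebra with separable predual. Let $\operatorname{Tr}$ and $(\vartheta_s)$ be the canonical trace and the dual action on its continuous core. For $\varphi\in M_*^+$ with Haagerup density $h_\varphi$, define a normal functional on the center of the core by $\widehat\varphi(z)=\operatorname{Tr}(z1_{(1,\infty)}(h_\varphi))$. Then
\[
\inf_{u\in U(M)}\|\varphi-u\psi u^*\|=\|\widehat\varphi-\widehat\psi\|.
\]
The range of $\varphi\mapsto\widehat\varphi$ is the cone of positive normal functionals $\chi$ satisfying $\chi\circ\vartheta_s\geq e^{-s}\chi$ for all $s\geq0$.
\end{fact}

\begin{lem}\label{central}
Let $M$ have separable predual and no type I summand, and let $d\geq1$. Every $\varphi\in M_*^+$ is a norm limit of positive normal functionals whose centralizers contain a unital copy of $M_d$.
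\end{lem}

\begin{proof}
We treat the type II and type III summands separately. In type II, approximate the density of $\varphi$ in $L^1$ by a finite sum $\sum_jt_jp_j$, where $t_j\geq0$ and the $p_j$ are projections with sum $1$. Each $p_jMp_j$ contains a unital copy of $M_d$. The diagonal sum of these copies commutes with the approximating density.

In type III, Fact \ref{hs} gives $\rho\in M_*^+$ with $\widehat\rho=\widehat\varphi/d$. Choose isometries $s_1,\dots,s_d$ with $\sum_js_js_j^*=1$, and put $\psi(x)=\sum_j\rho(s_j^*xs_j)$. The matrix units $s_is_j^*$ centralize $\psi$. Moreover $h_\psi=\sum_js_jh_\rho s_j^*$, so $\widehat\psi=d\widehat\rho=\widehat\varphi$. Hence $\varphi$ is a norm limit of unitary conjugates of $\psi$.
\end{proof}

\begin{thm}\label{wstar}
Let $T$ be an $X$-enumerable $L_{W^*}$-theory all of whose models have the QWEP. Suppose that $T$ has a model $(M,\varphi)$ such that $M$ has separable predual and is not of type I. Then $X$ computes the halting problem.
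\end{thm}

\begin{proof}
Let $z\neq0$ be the central projection complementary to the type I summand of $M$, and fix a rational $q$ with $0<q\leq\varphi(z)$. Add constants $p$ and $x_{v,i}$ for contractions. Let $\Sigma_e$ say that these are idempotents fixed by $\sigma_t^\varphi$ for all $t\in\mathbb Q$, and that
\[
\sum_ix_{v,i}=p\ \text{ for all }v,\qquad\varphi(p)\geq q,\qquad\re\varphi(G_e(\bar x))\geq\tfrac34\varphi(p).
\]
All products here are written using $m_{1,1}$.

In a model of $T\cup\Sigma_e$, the constants are contractive idempotents in the centralizer, and hence projections. Lemma \ref{sound}, applied to the corner determined by $p$ with its normalized state, gives $\sval(G_e)\geq\frac34$. So the $e$th machine halts.

Conversely, suppose that it halts, and take a strategy in some $M_d$ with payoff at least $\frac34$. Lemma \ref{central} gives unital embeddings $\pi_j:M_d\to Mz$ with $\|\pi_j(m)\varphi-\varphi\pi_j(m)\|\to0$ for each $m$. Such sequences define elements of the centralizer of $\varphi^\cU$ in the Ocneanu ultrapower; see \cite[Section 4]{AH}. That centralizer therefore contains a copy of $M_d$ with unit $z$, on which $\varphi^\cU=\varphi(z)\tau$. Taking $p=z$ expands $(M,\varphi)^\cU$ to a model of $T\cup\Sigma_e$.

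Thus the $e$th machine fails to halt exactly when $T\cup\Sigma_e$ is inconsistent. We conclude as in Theorem \ref{lower}.
\end{proof}

\begin{cor}\label{IIIzero}
Suppose that $M$ has separable predual, has the QWEP, and is not of type I. For every faithful normal state $\varphi$, the $(M,\varphi)$EP is false, and the universal theory of $(M,\varphi)$ computes the halting problem. This applies in particular to every separable hyperfinite III$_0$ factor.
\end{cor}

\begin{proof}
Since the QWEP is universally axiomatizable, it holds in every model of the universal theory of $(M,\varphi)$. In particular, it holds in every W*-probability space that embeds into an ultrapower of $(M,\varphi)$. For the first assertion, apply Theorem \ref{wstar} to a supposed witness of the $(M,\varphi)$EP. For the second, apply it to the conditions $\sigma\leq q$ with $\sigma$ universal and $q>\sigma^{(M,\varphi)}$.
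\end{proof}

\end{document}
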